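\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,tabularx,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\proofstep}[1]{\par\medskip\noindent\textit{#1}\quad\ignorespaces}
\newcommand{\fm}{\mathfrak m}\newcommand{\fn}{\mathfrak n}
\newcommand{\fd}{\mathfrak d}\newcommand{\fq}{\mathfrak q}
\newcommand{\Hyp}{\mathsf H}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\SL}{SL}\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}

\title{An elementary proof of Quillen's local parameter\\
conjecture in dimension four}
\author{Claude}
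\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r$ be a regular parameter of a four-dimensional regular local ring $R$
of mixed characteristic. Li recently showed that finitely generated projective
$R[1/r]$-modules are free and that unimodular columns of length four over
$R[1/r]$ have symplectic completions. That proof uses motivic cohomology and
hermitian $K$-theory. We give a short proof by commutative algebra and
elementary matrices, uniform in the residue characteristic. A general position
argument shows that unimodular rows of length $\dim R$ have elementary
completions; this part holds whenever $\dim R\geq4$. A maximal lattice and one
modification along the divisor $r=0$ then settle rank two.
\end{abstract}

\tableofcontents

\part{The theorem and its ingredients}

\section{Introduction}

Quillen \cite{Qui76} asked whether finitely generated projective modules over
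$R[1/r]$ are free when $(R,\fm)$ is a regular local ring and $r$ is a
\emph{regular parameter}, that is, $r\in\fm\setminus\fm^2$. For rings
containing a field, a positive answer follows from work of Bhatwadekar--Rao
\cite{BR83} and Popescu; see \cite[\S2.2.2]{Ces22}. In dimension at most three
the answer is due to Gabber \cite{Gab81}, with a later elementary proof by
Swan \cite{Swa88}. \v Cesnavi\v cius \cite{Ces24} treated rings that are
geometrically regular over a Dedekind subring containing $r$. Li \cite{Li26}
recently settled dimension four in mixed characteristic. This also gives the
one-variable Bass--Quillen conjecture in dimension three, which Rao
\cite{Rao88} had proved away from residue characteristics $2$ and $3$.

Li's argument passes through the Gersten complex for $K_2$, motivic cohomology
in mixed characteristic, hermitian $K$-theory with supports, and homology
stability for symplectic groups. We prove the same theorem without these
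theories and without using any result of \cite{Li26}.

\begin{theorem}[Li's theorem]\label{thm:main}
Suppose that $R$ is a four-dimensional regular local ring of mixed
characteristic, $r$ is a regular parameter, and $A=R[1/r]$. Then:
\begin{enumerate}[label=\textup{(\arabic*)}]
\item all finitely generated projective $A$-modules are free;
\item the unimodular columns of length four form a single orbit under
$\Sp_4(A)$;
\item for each projective $A$-module $P$ of rank two and each isomorphism
$\theta:\bigwedge^2P\to A$, there is a basis $p_1,p_2$ of $P$ with
$\theta(p_1\wedge p_2)=1$.
\end{enumerate}
\end{theorem}

\subsection{Two intermediate theorems}

We keep from \cite{Li26} the division of the problem into a completion
statement and a stable statement about alternating forms. Write $E_k$ for the
elementary group and $\Hyp$ for the alternating hyperbolic plane.

\begin{theorem}[Elementary completion]\label{thm:rows}
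Let $R$ be a regular local ring of mixed characteristic and dimension
$n+1\geq4$, and let $r$ be a regular parameter. Then $E_{n+1}(R[1/r])$ acts
transitively on the unimodular rows of length $n+1$.
\end{theorem}

\begin{theorem}[Stable hyperbolicity]\label{thm:stable}
Let $R$ be a regular local ring of dimension four, and let $r$ be a regular
parameter. The kernel $P$ of a unimodular row of length three over $R[1/r]$
has an alternating form such that $P\perp\Hyp^j\simeq\Hyp^{j+1}$ for some
$j\geq0$.
\end{theorem}

The two proofs are independent. Section~\ref{sec:end} deduces
Theorem~\ref{thm:main} from them by classical cancellation.

\subsection{Outline of the proof}

\paragraph{Unimodular rows.}
As in the work of van der Kallen and Fasel (see \cite{Fas11}), we regard a row
$(a_1,\dots,a_n,u)$ as an oriented finite subscheme $Z=V(a_1,\dots,a_n)$ of
$\Spec A$ carrying a unit $u$. A Bertini argument, of the kind found in
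\cite{Swa74,Fle77}, makes $Z$ reduced. The main step constructs a curve in
$\Spec A$ on which $Z$ is principal and to which every unit of $Z$ extends.
To find it, we normalize the closure of $Z$ in $\Spec R$, attach at each
closed point a branch lying over $r=0$, and pass a general surface finite over
$\Spec R$ through the resulting nodal curve. After $r$ is inverted, this
surface becomes the required curve. A short matrix calculation then completes
the row.

Embedding the normalization of a curve in a space smooth over the base is a
device of Bloch; see its use in \cite{KEW16}. The analogous statement for
cycles, that the Chow group of one-cycles of a complete regular local ring
vanishes, is due to Dutta; see \cite{Dut24}. Complete intersections in general
position over a ramified base are also used in \cite{Tur26}, for a different
problem.

\paragraph{Alternating forms.}
A symmetric matrix and two coprime elements $f,g\in R$ define a reflexive
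module with an alternating form. This is a matrix version of Serre's
construction and of the symmetric resolutions in \cite{Gra96}. We take the
Gram matrix of a maximal lattice, as in the usual d\'evissage for Witt groups.
This extends a stabilization of $P$ to an $R$-module $M$ with $\pd M\leq1$ and
$r\Ext^1_R(M,R)=0$. One modification along $r=0$ makes a further
stabilization free. The plan of improving a reflexive extension along the
divisor is modelled on the three-dimensional case \cite{Gab81,Swa88}.

\begin{center}
\begin{tabularx}{\textwidth}{@{}XXl@{}}
\toprule
Step & Method & Location\\
\midrule
A reduced zero scheme & Derivations of $\widehat R$ &
Proposition~\ref{prop:reduced}\\
A curve to which units extend & A surface through a nodal curve &
Proposition~\ref{prop:curve}\\
Completion of the row & Roitman's lemma & Section~\ref{sec:completion}\\
A symplectic extension over $R$ & A maximal lattice &
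Proposition~\ref{prop:extension}\\
A free symplectic extension & A fibre product &
Proposition~\ref{prop:modification}\\
\bottomrule
\end{tabularx}
\end{center}

\subsection{Notation and conventions}

All rings are commutative, and all projective modules are finitely generated.
We write $\dim R=n+1$, $A=R[1/r]$ and $S=R/(r)$. Thus $A$ is a factorial
domain of dimension at most $n$, and $S$ is regular local of dimension $n$.
Mixed characteristic means that $R$ has characteristic zero and $R/\fm$ has
characteristic $p>0$.

For unimodular rows of length $k$ over a ring $\Lambda$, the notation
$x\sim x'$ means $x'\in xE_k(\Lambda)$. We put $e_1=(1,0,\dots,0)$. A row
with a unimodular proper subrow is equivalent to $e_1$. We use textbook
commutative algebra \cite{Mat86,BH93}, the equality $\SL_k=E_k$ over semilocal
rings, and the following three facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:bass} If $\Lambda$ is Noetherian, $k>\dim\Lambda$, and
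$(x_1,\dots,x_k,u)$ is unimodular, then $(x_1+c_1u,\dots,x_k+c_ku)$ is
unimodular for some $c_i\in\Lambda$. Hence unimodular rows of length at least
$\dim\Lambda+2$ are equivalent to $e_1$, and stably free modules of rank
greater than $\dim\Lambda$ are free \cite[Theorems~9.3 and~11.1]{Bas64}.
\item\label{F:vas} Over any ring,
$e_1E_{2k}(\Lambda)\subset e_1\Sp_{2k}(\Lambda)$ \cite[Lemma~5.5]{VS76}.
\item\label{F:sus} If $y,z$ are rows of length $k\geq3$, $y$ is unimodular,
and $z\cdot y=0$, then $1+y^{\mathsf t}z\in E_k(\Lambda)$ \cite[\S1]{Sus77}.
\end{enumerate}

\section{General position and multiplication by squares}

Our general position arguments must allow a finite residue field. They all
follow from the next lemma, in which the empty set has dimension $-\infty$ and
infinite codimension.

\begin{lemma}[Specialization of parameters]\label{lem:special}
Let $\Theta$ be an infinite subset of a ring $\Lambda$ such that differences
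of distinct elements of $\Theta$ are units. For finitely many indices $i$, let
$X_i$ be a finite-dimensional Noetherian $\Lambda$-scheme,
$Y_i\subset\mathbb A^\nu_{X_i}$ a closed subset, and $d_i$ an integer. Suppose
that
\[
 \operatorname{codim}\bigl((Y_i)_x,\mathbb A^\nu_{\kappa(x)}\bigr)
 \geq\dim\overline{\{x\}}-d_i\qquad\text{for all }x\in X_i.
\]
Then there is $\theta\in\Theta^\nu$ such that, for every $i$, the locus in
$Y_i$ where the coordinates $\lambda=(\lambda_1,\dots,\lambda_\nu)$ equal
$\theta$ has dimension at most $d_i$. For $d_i=-1$ this locus is empty.
\end{lemma}

\begin{proof}
By the dimension inequality \cite[Theorem~15.5]{Mat86}, an irreducible
component of $Y_i$ whose generic point lies over $x$ has dimension at most
$\dim\overline{\{x\}}+\dim(Y_i)_x\leq\nu+d_i$. The hyperplanes
$\lambda_1=\theta_1$, for $\theta_1\in\Theta$, are pairwise disjoint. One of
them therefore misses the finitely many generic points of all the $Y_i$.
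Intersecting with it lowers the dimension of each nonempty $Y_i$. Repeat with
$\lambda_2,\dots,\lambda_\nu$.
\end{proof}

The second lemma is \cite[Lemma~1]{Roi86}. We include the short argument.

\begin{lemma}[Roitman's lemma]\label{lem:roitman}
Let $(x_1,\dots,x_k)$ be a unimodular row over $\Lambda$, with $k\geq3$. If
$t\in\Lambda$ is a unit in $C=\Lambda/(x_3,\dots,x_k)$, then
$(x_1,x_2,\dots,x_k)\sim(t^2x_1,x_2,\dots,x_k)$.
\end{lemma}

\begin{proof}
For $\sigma\in\SL_2(C)$, lift its first row to $(x_1',x_2')$ and let
$[\sigma]$ be the class of $x'=(x_1',x_2',x_3,\dots,x_k)$. This class is
independent of the lift, and is unchanged when $\sigma$ is multiplied on the
right by $E_2(C)$.

The same holds on the left. It suffices to consider adding a multiple of the
second row to the first. Lift the second row to $(-y_2,y_1)$ and choose
$y_3,\dots,y_k$ with $x'\cdot y=1$. For $z=c(-y_2,y_1,0,\dots,0)$ we have
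$x'+z=x'(1+y^{\mathsf t}z)\sim x'$ by \ref{F:sus}.

Now choose $\sigma$ with first row $(x_1,x_2)$ and put
$\delta=\diag(t,t^{-1})\in E_2(C)$. The first row of $\delta\sigma\delta$ is
$(t^2x_1,x_2)$.
\end{proof}

\part{Elementary completion of unimodular rows}

\section{Rows with reduced zero scheme}

In this part $R$ has mixed characteristic and $n\geq3$. Since $R$ need not be
excellent, we arrange reducedness over its completion. This ensures that the
normalization we need is finite.

\begin{proposition}[Reduced position]\label{prop:reduced}
Every unimodular row of length $n+1$ over $A$ is equivalent to a row
$(a_1,\dots,a_n,u)$ for which the ideal $I=(a_1,\dots,a_n)$ either equals $A$
or has the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The ring $K=A/I$ is a finite product of fields of characteristic zero,
and $a_1,\dots,a_n$ is a $K$-basis of $I/I^2$.
\item There is a finite $R$-subalgebra $V\subset K$ with $V[1/r]=K$ which is a
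finite product of principal ideal domains, none of them a field.
\end{enumerate}
\end{proposition}

\begin{proof}
\proofstep{1. Derivations.}
Extend $p$ to a system of parameters $p,y_1,\dots,y_n$ of $R$. By Cohen's
structure theorem, $\widehat R$ is finite over a power series subring
$W[[y_1,\dots,y_n]]$, where $W$ is a coefficient ring. The extension of
fraction fields is separable, since the characteristic is zero. The partial
derivatives therefore extend to derivations $\partial_1,\dots,\partial_n$ of
the fraction field of $\widehat R$. By finiteness they preserve
$\widehat R[1/h]$ for some nonzero $h\in\widehat R$.

\proofstep{2. A general change of the row.}
Start with any unimodular row $(a_1,\dots,a_n,u)$. Since $\dim A/pA<n$, fact
\ref{F:bass} lets us assume that $(a_1,\dots,a_n)$ is unimodular modulo $p$.
Then $(a_1,\dots,a_n,v)$ is unimodular for $v=pu$. Introduce $n(n+1)$
parameters, on which the $\partial_j$ act by zero, and put
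\[
 a_i(\lambda)=a_i+v\Bigl(\lambda_{i0}+\sum_{j=1}^n\lambda_{ij}y_j\Bigr).
\]
On the common zero locus of the $a_i(\lambda)$, the element $v$ is invertible,
and hence so is $p$. Let $X=\Spec\widehat R[1/pr]$, an integral
$\mathbb Q$-scheme of dimension at most $n$. Let
$Y\subset\mathbb A_X^{n(n+1)}$ be the closed set where all $a_i(\lambda)$
vanish and where either $h=0$ or $\det(\partial_ja_i(\lambda))=0$.

Over a point $x\in X$, the equations $a_i(\lambda)=0$ define either the empty
set or an affine subspace of codimension $n$ with free coordinates
$\lambda_{ij}$, $j\geq1$. If $h(x)=0$, then $\dim\overline{\{x\}}\leq n-1$. If
$h(x)\neq0$, then on this subspace
\[
 \partial_ja_i(\lambda)=\partial_ja_i-a_iv^{-1}\partial_jv+v\lambda_{ij}.
\]
The determinant is thus a nonzero polynomial, and $Y_x$ has codimension at
least $n+1$. Lemma~\ref{lem:special}, with
$\Theta=\mathbb Z\subset\mathbb Q$ and $d=-1$, gives integers $\theta$ over
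which $Y$ is empty. Replace each $a_i$ by $a_i(\theta)$. This is an elementary
change of the row over $A$.

\proofstep{3. Reducedness and normalization.}
Let $\fq$ be a prime of $\widehat R[1/r]$ containing $I$. The derivations kill
integers, so $p$, $h$ and $\det(\partial_ja_i)$ are units at $\fq$. The $a_i$
are therefore linearly independent in the cotangent space at $\fq$. The local
ring is regular of dimension at most $n$, so they form a regular system of
parameters, and $\fq$ has height $n$. Consequently $K\otimes_R\widehat R$ is a
finite product of fields of characteristic zero. Moreover, $K^n\to I/I^2$ is
an isomorphism by faithful flatness.

Suppose $I\neq A$, and let $C$ be the image of $R$ in $K$. Its completion
embeds in $K\otimes_R\widehat R$, so it is reduced of dimension one. Thus $C$
is reduced of dimension one, and $K=C[1/r]$ is its total ring of fractions.
The normalization $V$ of $C$ is finite because $\widehat C$ is reduced
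\cite[Tag~032Y]{Stacks}. It is a product of one-dimensional semilocal Dedekind
domains, and these are principal ideal domains.
\end{proof}

\section{A curve to which all units extend}

Units of $V$ lift to any semilocal ring mapping onto $V$. To lift all units of
$K$, we must also lift the prime elements of $V$ to divisors of $r$. This is
the purpose of the extra branches in the following proof.

\begin{proposition}[The auxiliary curve]\label{prop:curve}
Let $I=(a_1,\dots,a_n)\neq A$ satisfy \textup{(a)} and \textup{(b)} of
Proposition~\ref{prop:reduced}. There is an ideal $\fd\subset I$ such that,
with $D=A/\fd$,
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\fd/\fd^2$ is generated by $n-1$ elements;
\item $I/\fd$ is a principal ideal of $D$;
\item $D^\times\to K^\times$ is surjective.
\end{enumerate}
\end{proposition}

\begin{proof}
\proofstep{1. A nodal curve.}
The regular local ring $S$ has a quotient that is a discrete valuation ring
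(DVR). For each of the finitely many maximal ideals $\fn$ of $V$, choose a DVR
$V'(\fn)$ that is finite over this quotient and has residue field $V/\fn$. To
construct it, write $V/\fn$ as a tower of simple extensions of $R/\fm$, and
successively adjoin roots of monic lifts of the minimal polynomials. Put
\[
 V'=\prod_\fn V'(\fn),\qquad \kappa=\prod_\fn V/\fn,\qquad
 \Gamma=V\times_\kappa V'.
\]
The ring $\Gamma$ is finite over $R$ and maps onto both $V$ and $V'$. Since
$rV'=0$, we have $\Gamma[1/r]=K$. If $\pi$ and $\pi'$ generate the Jacobson
radicals of $V$ and $V'$, then $(\pi,0)$ and $(0,\pi')$ generate that of
$\Gamma$. Hence $\Gamma$ has embedding dimension at most two at each maximal
ideal.

\proofstep{2. A finite surface containing it.}
Write $\Gamma=R[t]/J$ with $t=(t_1,\dots,t_m)$ and $m\geq1$, and put
$c=m+n-1$. At each maximal ideal containing $J$, the ring $R[t]$ is regular of
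dimension $c+2$. The image of $J$ in its cotangent space therefore has
dimension at least $c$. By the Chinese remainder theorem, there are
$g_1,\dots,g_c\in J$ that are linearly independent in each of these finitely
many cotangent spaces.

For $i\leq m$, the ideal $J$ contains a monic polynomial in $t_i$. Add a high
power of it to $g_i$. This preserves the independence, and makes the
homogeneous part of highest degree of $g_i$ a power of $t_i$ of exponent at
least two. The ring $\Sigma=R[t]/(g_1,\dots,g_c)$ now has the following
properties:
\begin{equation}\label{eq:surface}
 \begin{gathered}
 \text{$\Sigma$ is finite over $R$, maps onto $\Gamma$, and is}\\
 \text{regular of dimension two at the maximal ideals of $\Gamma$.}
 \end{gathered}
\end{equation}
These properties persist if we add to each $g_i$ an element of $rJ$ of degree
at most one.

\proofstep{3. General position.}
We choose such additions so that $\dim\Sigma[1/r]\leq1$ and $A\to\Sigma[1/r]$
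is surjective. Let $w_j\in A$ lift the image of $t_j$ in $K$. The ideal
$J[1/r]$ of $A[t]$ is generated by the entries of
\[
 \ell=(\ell_1,\dots,\ell_{n+m})=(a_1,\dots,a_n,\,t_1-w_1,\dots,t_m-w_m).
\]
Choose $e_0\geq1$ with $r^{e_0}\ell_k\in rJ$ for all $k$, and put
$\Theta=\{r^e:e\geq e_0\}$. Differences of distinct elements of $\Theta$ are
units of $A$. Consider
\[
 g_i^\lambda=g_i+\sum_k\lambda_{ik}\ell_k\qquad(1\leq i\leq c).
\]
Different indices $i$ involve disjoint sets of parameters.

First let $X_1=\Spec A[t]$, of dimension at most $c+1$, and define $Y_1$ by
the equations $g_i^\lambda=0$. Outside the zero-dimensional closed set
$V(\ell)\simeq\Spec K$, its fibres have codimension $c$. The hypothesis of
Lemma~\ref{lem:special} thus holds with $d_1=1$.

Next let $\xi=(\xi_1,\dots,\xi_m)$ and $s$ be new variables, and put
\[
 X_2=\coprod_{j=1}^m\Spec A[t,\xi,s]/(\xi_j-1),\qquad \dim X_2\leq n+2m.
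\]
Define $Y_2$ by the polynomial equations
\begin{equation}\label{eq:secant}
 g_i^\lambda(t)=0,\qquad
 \frac{g_i^\lambda(t+s\xi)-g_i^\lambda(t)}{s}=0\qquad(1\leq i\leq c).
\end{equation}
For each $i$, these are two affine-linear equations in the $\lambda_{ik}$,
with coefficient vectors $(a,t-w)$ and $(0,\xi)$. The second vector is nowhere
zero. The two are independent except on the closed set where $a=0$ and $t-w$
is a multiple of $\xi$. This exceptional set is a disjoint union of copies of
$\mathbb A_K^{m+1}$. Over it, the fibres of $Y_2$ have codimension at least
$c$. Elsewhere they have codimension $2c$. Since $n\geq3$,
\[
 c\geq(m+1)+1,\qquad 2c\geq(n+2m)+1.
\]
The hypothesis of Lemma~\ref{lem:special} thus holds with $d_2=-1$.

Take $\theta$ as in that lemma, replace each $g_i$ by $g_i^\theta$, and put
$D=\Sigma[1/r]$. Then \eqref{eq:surface} holds and $\dim D\leq1$. A geometric
fibre of the finite map $\Spec D\to\Spec A$ cannot contain two distinct
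points, for they would give a solution of \eqref{eq:secant} with $s\neq0$. Nor
can it have a nonzero tangent vector, for that would give a solution with
$s=0$. Every fibre therefore has length at most one, and $A\to D$ is onto by
Nakayama's lemma. Let $\fd$ be its kernel. As $D$ maps to $\Gamma[1/r]=K$ over
$A$, we have $\fd\subset I$.

\proofstep{4. The conormal module.}
Let $w_j'\in A$ lift the image of $t_j$ in $D$. In $A[t]$ we have
\[
 (g_1,\dots,g_c)=(\fd,\,t_1-w_1',\dots,t_m-w_m').
\]
Reducing this ideal modulo its square gives a surjection
$D^c\to\fd/\fd^2\oplus D^m$. The kernel of $D^c\to D^m$ maps onto $\fd/\fd^2$.
It is stably free of rank $n-1>\dim D$, hence free by \ref{F:bass}. This
proves (i).

\proofstep{5. Principal ideals and units.}
By \eqref{eq:surface}, the kernels of $\Sigma\to V$ and $\Sigma\to V'(\fn)$
are locally principal. Indeed, at a maximal ideal each is either the unit
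ideal or the kernel of a surjection from a two-dimensional regular local ring
to a DVR. Since $\Sigma$ is semilocal, these kernels are principal. Inverting
$r$ in the first of them gives (ii).

Let $\pi_\fn$ generate the kernel of $\Sigma\to V'(\fn)$. It divides $r$, so
it is a unit of $D$. By the definition of $\Gamma$, its image in $V$ generates
$\fn$. The group $K^\times$ is generated by these images and by $V^\times$.
Finally, $\Sigma^\times\to V^\times$ is onto because $\Sigma$ is semilocal.
This proves (iii).
\end{proof}

\section{Completion of the row}\label{sec:completion}

We now replace $a_1,\dots,a_n$ by equations adapted to the curve. The
transition matrix need not have determinant one. We change the last entry of
the row so that, modulo this entry, the determinant becomes a square.

\begin{proof}[Proof of Theorem~\ref{thm:rows}]
Take a row $(a,u)=(a_1,\dots,a_n,u)$ as in Proposition~\ref{prop:reduced}. If
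$I=A$, it is equivalent to $e_1$. Otherwise, let $\fd$ and $D$ be as in
Proposition~\ref{prop:curve}.

\proofstep{1. Equations adapted to the curve.}
Choose $b_1,\dots,b_{n-1}\in\fd$ generating $\fd/\fd^2$, and $b_n\in I$
generating $I/\fd$. The image of $\fd$ in $A/(b_1,\dots,b_{n-1})$ is a
finitely generated idempotent ideal, so
\[
 A/(b_1,\dots,b_{n-1})=D\times D'
\]
for some ring $D'$. Let $e\in1+\fd$ lift the idempotent $(1,0)$.

Write $b=(b_1,\dots,b_n)=a\Phi$, with $\Phi$ an $n\times n$ matrix over $A$.
The entries of $b$ generate $I/I^2$, of which $a$ is a basis. Hence
$\Delta=\det\Phi$ is a unit in $K$. By (iii), we may multiply $b_n$ and the
last column of $\Phi$ by a lift of a unit of $D$ so that $\Delta\in1+I$.

The ring $(1+I)^{-1}A$ is semilocal, so $\SL_n=E_n$ over it. There is
therefore $s\in1+I$, which we may take divisible by $e\Delta$, such that
\begin{equation}\label{eq:factor}
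 \Phi=\diag(\Delta,1,\dots,1)\,\varepsilon,\qquad
 \varepsilon\in E_n(A[1/s]).
\end{equation}

\proofstep{2. Making the determinant a square.}
Since $2$ is invertible in $K$, there is $\beta\in sA$ with
$1+2\beta\equiv u\pmod I$. Put
\[
 u'=(1+\beta)^2-\Delta\beta^2.
\]
Then $u'\equiv u\pmod I$ and $u'\equiv1\pmod\beta$. In $A/(u')$, the elements
$\beta$, $s$ and $\Delta$ are therefore units, and $\Delta=(1+\beta^{-1})^2$.
We obtain
\[
 (a,u)\sim(a,u')\sim(\Delta a_1,a_2,\dots,a_n,u')\sim(b,u').
\]
The second equivalence follows from Lemma~\ref{lem:roitman}. For the third,
map \eqref{eq:factor} to $A/(u')$ and lift the image of $\varepsilon$ to
$E_n(A)$. In both cases, we also adjust the first $n$ entries by multiples of
$u'$.

\proofstep{3. A unimodular subrow.}
By (iii), the image of $u'$ in $K=D/b_nD$ lifts to a unit of $D$. Choose
$\gamma\in A$ such that $u'+\gamma b_n$ is a unit in $D$, and put
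$u''=u'+e\gamma b_n$. This element is a unit in $D$. Its image in $D'$ is $1$,
because $e$ and $\beta$ vanish there. Thus $(b_1,\dots,b_{n-1},u'')$ is
unimodular, and $(b,u')\sim(b,u'')\sim e_1$.
\end{proof}

\part{Alternating forms and projective modules}

\section{A symplectic extension over the local ring}

From now on $\dim R=4$. This section and the next make no assumption on the
characteristic. A \emph{symplectic module} is a finitely generated module $M$,
not necessarily projective, with a bilinear form that satisfies
$\langle x,x\rangle=0$ and induces an isomorphism $M\to M^*$. A free
symplectic module over a local ring is an orthogonal sum of copies of $\Hyp$.

\subsection{The module of a symmetric matrix}

Fix nonzero coprime elements $f,g\in\fm$, and let $\Lambda$ be $R$ or $A$. For
a symmetric $k\times k$ matrix $B$ over $\Lambda$, put
\[
 M_\Lambda(B)=\{(x,y,z)\in(\Lambda^k)^3: Bx=fy+gz\}.
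\]
For two elements of this module, the symmetry of $B$ gives
$f(x\cdot y'-x'\cdot y)=-g(x\cdot z'-x'\cdot z)$. Since $f$ and $g$ are
coprime, the formula
\[
 \bigl\langle(x,y,z),(x',y',z')\bigr\rangle
 =\frac{x\cdot y'-x'\cdot y}{g}=-\frac{x\cdot z'-x'\cdot z}{f}
\]
defines an alternating form with values in $\Lambda$.

\begin{lemma}[Changes of the matrix]\label{lem:matrix}
The module $M_\Lambda(B)$ is symplectic. Its isometry class is unchanged if
$B$ is replaced by a symmetric matrix equal to it modulo $(f,g)$, or by
$G^{\mathsf t}BG$ with $G$ invertible. Moreover,
$M_\Lambda(B\oplus0_l)\simeq M_\Lambda(B)\perp\Hyp^l$.
\end{lemma}

\begin{proof}
Where $g$ is invertible, $(x,y)$ are free coordinates and the form is
hyperbolic. Where $f$ is invertible, the same holds with $(x,z)$. Thus
$M_\Lambda(B)\to M_\Lambda(B)^*$ is an isomorphism in codimension one. Both
modules are kernels of maps between finite free modules, hence reflexive, so
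the map is an isomorphism.

If $B'=B+fB_1+gB_2$ is symmetric, we may choose $B_1$ and $B_2$ symmetric. The
two asserted isometries are then
\[
 (x,y,z)\mapsto(x,\,y+B_1x,\,z+B_2x),\qquad
 (x,y,z)\mapsto(G^{-1}x,\,G^{\mathsf t}y,\,G^{\mathsf t}z).
\]
Block sums of matrices give orthogonal sums of modules. Finally,
$M_\Lambda(0_1)=\{(x,gw,-fw):x,w\in\Lambda\}$ has the form $xw'-x'w$, so it is
$\Hyp$.
\end{proof}

\subsection{A maximal lattice}

For $k=1$, the module $M_A(b)$ is the kernel of the row $(b,-f,-g)$. We
replace $b$ by a larger matrix whose cokernel over $R$ is as simple as
possible.

\begin{proposition}[An extension with $\Ext^1$ killed by $r$]
\label{prop:extension}
Let $(b,f,g)$ be unimodular over $A$, with $f,g$ as above and $(f,g)A\neq A$.
There is a symplectic $R$-module $M$ such that
\[
 M[1/r]\perp\Hyp\simeq M_A(b)\perp\Hyp^k\qquad\text{for some }k,
\]
and such that
\begin{equation}\label{eq:good}
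 \begin{gathered}
 \pd_RM\leq1,\qquad r\Ext^1_R(M,R)=0,\\
 \text{$\Ext^1_R(M,R)$ is zero or Cohen--Macaulay of dimension one.}
 \end{gathered}
\end{equation}
\end{proposition}

\begin{proof}
\proofstep{1. Duals of lattices.}
The ring $T=R/(f,g)$ is Gorenstein of dimension two, and $b$ is a unit of
$L=T[1/r]$. Let $\tau$ be the kernel of $T\to L$, and let $\omega\subset T$ be
the annihilator of $\tau$. At each minimal prime of $T$, one of $\tau$ and
$\omega$ localizes to zero. Since $T$ has no embedded primes,
$\tau\cap\omega=0$. We may thus also regard $\omega$ as a submodule of $L$. It
contains a power of $r$.

A \emph{lattice} is a finitely generated $T$-submodule $N\subset L$ with
$N[1/r]=L$. Every homomorphism $N\to T$ lands in $\omega$, because $\tau N=0$.
The pairing $(x,y)\mapsto bxy$ therefore identifies $\Hom_T(N,T)$ with the
lattice
\[
 N^\#=\{x\in L: bxN\subset\omega\}.
\]
The dual of any finite $T$-module is a second syzygy over $T$, so it is zero
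or has depth two.

\proofstep{2. The choice of lattice.}
Call $N$ \emph{integral} if $N\subset N^\#$. A high power of $r$ generates an
integral lattice $N_0$, and every integral lattice containing $N_0$ lies in
$N_0^\#$. Hence there is a maximal integral lattice $N$. The lattice
$N^{\#\#}$ contains $N$ and is integral, since
$N^{\#\#}\subset N^\#=N^{\#\#\#}$. Thus $N=N^{\#\#}$ has depth two.

Suppose $r^jN^\#\subset N$ with $j\geq2$. Then
$b\,r^{2j-2}N^\#N^\#\subset bNN^\#\subset\omega$, so $N+r^{j-1}N^\#$ is
integral. Maximality gives $r^{j-1}N^\#\subset N$. By descending induction, $r$
kills $N^\#/N$. This module is a quotient of $N^\#/rN^\#$, so it has dimension
at most one. By the depth lemma, it is zero or Cohen--Macaulay of dimension
one.

\proofstep{3. The Gram matrix.}
Choose generators $v_1,\dots,v_k$ of $N$. Lift the matrix $(bv_iv_j)$, whose
entries lie in $\omega\subset T$, to a symmetric matrix $B$ over $R$. Put
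$M=M_R(B)$. Modulo $(f,g)$, the matrix $B$ is the composite
\[
 T^k\twoheadrightarrow N\hookrightarrow N^\#=\Hom_T(N,T)\hookrightarrow T^k.
\]
Its cokernel $C$ fits into exact sequences
\[
 0\to M\to R^{3k}\to R^k\to C\to0,\qquad
 0\to N^\#/N\to C\to T^k/N^\#\to0.
\]
Since $N$ is maximal Cohen--Macaulay and $T$ is Gorenstein, $\Ext^1_T(N,T)=0$.
Hence $T^k/N^\#$ is the dual of $\ker(T^k\to N)$. It is zero or has depth two,
so its projective dimension over $R$ is at most two. For $i\geq1$ we obtain
\[
 \Ext^i_R(M,R)\simeq\Ext^{i+2}_R(C,R)\simeq\Ext^{i+2}_R(N^\#/N,R).
\]
Step~2 and duality for Cohen--Macaulay modules \cite[Theorem~3.3.10]{BH93} now
give \eqref{eq:good}.

\proofstep{4. Comparison over $A$.}
The row $(v_1,\dots,v_k)$ is unimodular over $L=A/(f,g)$, so
$(v_1,\dots,v_k,0)\sim e_1$ over $L$. Lift the elementary matrix to
$G\in E_{k+1}(A)$. Then
\[
 G^{\mathsf t}(B\oplus0_1)G\equiv(b)\oplus0_k\pmod{(f,g)},
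\]
and Lemma~\ref{lem:matrix} gives the required isometry.
\end{proof}

\section{Modification along the divisor}

Under \eqref{eq:good}, the dual of $M/rM$ turns out to be free over $S$. We
glue $M$ to a free module along this dual.

\begin{proposition}[A free symplectic extension]\label{prop:modification}
If a symplectic $R$-module $M$ of rank $2l$ satisfies \eqref{eq:good}, then
$M[1/r]\perp\Hyp^l\simeq\Hyp^{2l}$ over $A$.
\end{proposition}

\begin{proof}
Put $Q=\Ext^1_R(M,R)$, $\overline M=M/rM$, and
$U=\Hom_R(M,S)=\Hom_S(\overline M,S)$.

\proofstep{1. Freeness on the divisor.}
Apply $\Hom_R(M,-)$ to $0\to R\xrightarrow{r}R\to S\to0$. Since $M\simeq M^*$
and $rQ=0$, we get an exact sequence of $S$-modules
\begin{equation}\label{eq:hull}
 0\longrightarrow\overline M\longrightarrow U
 \xrightarrow{\ \partial\ }Q\longrightarrow0.
\end{equation}
A free resolution of $M$ of length one remains exact modulo $r$, so
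$\Ext^1_S(\overline M,S)\simeq Q/rQ=Q$. The support of $Q$ has codimension at
least two in $\Spec S$, so $\Hom_S(Q,S)=\Ext^1_S(Q,S)=0$. Dualizing
\eqref{eq:hull} therefore gives
\begin{equation}\label{eq:dual}
 \Hom_S(U,S)\xrightarrow{\ \sim\ }\Hom_S(\overline M,S),\qquad
 \Ext^1_S(U,S)\hookrightarrow Q.
\end{equation}
The module $U$ is reflexive over the three-dimensional regular local ring $S$.
Hence $\pd_SU\leq1$, and $\Ext^1_S(U,S)$ has finite length. But $Q$ has no
nonzero submodule of finite length. Thus $\Ext^1_S(U,S)=0$, and $U$ is free of
rank $2l$.

Outside the support of $Q$, the module $M$ is locally free and
$\overline M=U$. Since $S$ is normal, the form on $\overline M$ extends to a
symplectic form on $U$. Write $\iota:M\to U$ for the map given by
\eqref{eq:hull}. It preserves the forms modulo $r$.

\proofstep{2. The fibre product.}
With the negative of its form, $U$ is isometric to $\Hyp^l$ over $S$. Let
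$F=\Hyp^l$ over $R$. We obtain a surjection $\rho:F\to U$ with kernel $rF$ and
$\langle\rho x,\rho x'\rangle\equiv-\langle x,x'\rangle\pmod r$. Put
\[
 M'=\{(m,x)\in M\perp F:\iota m=\rho x\}.
\]
The sequence $0\to F\xrightarrow{(0,r)}M'\to M\to0$ is the pullback of
$0\to F\xrightarrow{r}F\to U\to0$ along $\iota$. It shows that
$\pd_RM'\leq1$, and that $\Ext^1_R(M',R)$ is the cokernel of the connecting
map $F^*\to Q$.

A functional $\varphi\in F^*$ induces $\bar\varphi:U\to S$. By naturality of
extensions, the connecting map sends $\varphi$ to
$\partial(\bar\varphi\iota)$, up to sign. By \eqref{eq:dual}, every element of
$U=\Hom_R(M,S)$ has the form $\bar\varphi\iota$. Since $\partial$ is onto, so
is the connecting map. Hence $\Ext^1_R(M',R)=0$, and $M'$ is free of rank $4l$.

\proofstep{3. The rescaled form.}
By construction, the form on $M'$ takes values in $rR$. Its Gram determinant
is a unit of $A$, because $M'[1/r]=(M\perp F)[1/r]$. Over the DVR $R_{(r)}$,
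the module $M\perp F$ is free and symplectic, and $M'$ has colength $2l$ in
it, the quotient being $U_{(r)}$. The Gram determinant is therefore $r^{4l}$
times a unit of $R$.

Dividing the form by $r$ thus makes $M'$ a free symplectic $R$-module, which
is isometric to $\Hyp^{2l}$. Over $A$, multiplying a hyperbolic form by the
unit $r$ leaves it hyperbolic. This proves the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Write the row as $(b,-f,-g)$. Multiplying it by an invertible matrix does not
change the isomorphism class of $P$, so we may assume $f\neq0$. No prime
factor of $f$ in $A$ divides both $b$ and $g$. Each such factor therefore
divides $g+r^eb$ for at most one $e\geq1$. Replacing $g$ by a suitable
$g+r^eb$ makes $f$ and $g$ coprime in $A$.

If $(f,g)A=A$, then $P$ is free and there is nothing to prove. Otherwise,
multiply $f$ and $g$ by powers of $r$ so that they lie in $R\setminus rR$.
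They are then coprime elements of $\fm$, and $P\simeq M_A(b)$.
Propositions~\ref{prop:extension} and~\ref{prop:modification} give
\[
 P\perp\Hyp^{k+l}\simeq M[1/r]\perp\Hyp^{l+1}\simeq\Hyp^{2l+1}.
\]
Comparing ranks shows that $k=l$, so we may take $j=2l$.
\end{proof}

\section{Cancellation and freeness}\label{sec:end}

It remains to combine the two intermediate theorems.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\proofstep{1. Transitivity.}
Every unimodular row of length at least four over $A$ is equivalent to $e_1$.
For length four this is Theorem~\ref{thm:rows}, and for greater lengths it is
\ref{F:bass}. By \ref{F:vas} and transposition, $\Sp_{2k}(A)$ is transitive on
unimodular columns for every $k\geq2$. In particular, (2) holds.

\proofstep{2. Ranks other than two.}
A projective $A$-module $P$ is the localization of a finite $R$-module, and
the latter has a finite free resolution. Hence $P$ is stably free. In rank
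zero it is zero, and in rank one it is free by taking determinants.

Suppose the rank is at least three and $P\oplus A^j$ is free, with $j\geq1$.
Then $P\oplus A^{j-1}$ is the kernel of a unimodular row of length at least
four, so it is free by Step~1. Descending induction shows that $P$ is free.

\proofstep{3. Rank two.}
If $P$ has rank two, Step~2 gives $P\oplus A\simeq A^3$. By
Theorem~\ref{thm:stable}, there is an isometry $P\perp\Hyp^j\simeq\Hyp^{j+1}$.
Suppose $j\geq1$, and let $v$ be a standard basis vector of the last plane on
the left. Its image is a unimodular column of length $2j+2\geq4$. By Step~1,
we may assume that this image is the first standard basis vector. Passing to
$v^\perp/Av$ gives $P\perp\Hyp^{j-1}\simeq\Hyp^j$. After $j$ steps we reach
$P\simeq\Hyp$, which finishes the proof of (1).

Finally, if $p_1,p_2$ is a basis of $P$, then $\theta(p_1\wedge p_2)$ is a
unit. Dividing $p_2$ by it proves (3).
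\end{proof}

\section*{Use of AI tools}

The proofs and the text were produced by Claude, an AI model made by
Anthropic. They have not been refereed or formally verified.

\end{document}
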